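\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sing}{\operatorname{Sing}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A classification of smooth involutions up to real blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify nontrivial smooth involutions on closed connected manifolds
up to equivariant real blowups and blowdowns. In every dimension~$n$
there are exactly $n+1$ classes. They are distinguished by the
Stiefel--Whitney height, and each contains a linear involution on a
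sphere or on a product of two spheres. In particular, every involution
with a fixed point is equivalent to a reflection. This proves the
equivariant form of the topological Nash conjecture for the group of
order two. For every larger finite $2$-group there are infinitely many
classes in each sufficiently large dimension.
\end{abstract}

\maketitle

\section{Introduction}

Blowups along invariant submanifolds simplify group actions.
Wasserman~\cite{Wa}, and Feichtner and Kozlov~\cite{FK} by means of
wonderful models, showed that an effective smooth action of a finite
group can be blown up until all stabilizers are elementary abelian
$2$-groups. These results concern the local structure of an action.
The corresponding global problem is to decide which actions can be
transformed into one another by blowups and blowdowns.

For the trivial group, the topological Nash conjecture asserts that any
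two closed connected manifolds of the same dimension are related in this
way. It was proved in dimension three by Akbulut and King~\cite{AK2} and
by Benedetti and Marin~\cite{BeM}, and in general by
Mikhalkin~\cite{Mi}. We know of no published classification in all
dimensions for a nontrivial group.

Here we solve the problem for the group of order two, the first group
whose fixed points cannot be removed by blowing up. The only invariant
is the {\em height}: the largest $h$ for which the $h$-th power of the
characteristic class of the involution is nonzero. A free involution of
height $h$ on a closed connected $n$-manifold is equivalent to the
antipodal map on the first factor of $S^h\times S^{n-h}$ if $h<n$, and
to the antipodal map of $S^n$ if $h=n$. A nontrivial involution with a
fixed point has infinite height, and is equivalent to the reflection of
$S^n$ in a hyperplane, whatever the topology and the position of its
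fixed set. The algebraic counterpart of this statement is false:
birational involutions of the plane already have moduli~\cite{BB}, and
fixed loci yield many further invariants~\cite{KT}.

As in Mikhalkin's proof, we show that surgeries can be realized by
blowups. We resolve a cycle associated with the surgery, in the manner
of Akbulut and King~\cite{AK1}, and simplify it by induction on the
dimension. With an involution, some surgeries do change the equivalence
class, and cycles cannot in general be simplified to spheres. The new
step is to regard Borel homology as a module over $\F_2[w]$, and to
realize a Jordan block of $w$ and its dual block by two transverse sphere
bundles over a projective space. This yields a relative theorem of
independent interest: a map of odd degree between free involutions makes
them equivalent. Fixed points are then treated by attaching handles to
the orbit space.

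The article is arranged as follows. Section~\ref{sec_review} collects
background material, and Section~\ref{sec_tools} contains two tools for
simplifying cycles. The main results are in Section~\ref{sec_main}, with
free involutions in~\ref{ssec_free} and fixed points
in~\ref{ssec_fixed}; the classification is Theorem~\ref{thm_main}. In
Section~\ref{sec_expl} we give examples, and show that finiteness fails
for every group of order divisible by four.

\section{A review of blowups, surgery, and Borel homology}
\label{sec_review}

Throughout, $G=\Z/2$, its sign representation is $\sigma$, and homology
has coefficients in $\F_2$. Manifolds are smooth and compact. Maps
between $G$-manifolds are equivariant, submanifolds are invariant, and
framings consist of invariant sections.

\subsection{Blowup equivalence}

\begin{df}
Two $G$-manifolds with identified, possibly empty, boundaries are
{\em equivalent}, written $M\sim M'$, if they are connected by a finite
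chain of diffeomorphisms, blowups and blowdowns which respects this
identification. The centers are closed submanifolds of positive
codimension in the interior. The equivalence is {\em relative to} a
closed subset if all centers miss that subset.
\end{df}

\begin{thm}[Mikhalkin~\cite{Mi}] \label{thm_Mi}
Any two closed connected $n$-manifolds with trivial action are
equivalent.
\end{thm}

The centers miss some small disc. By the disc theorem, it follows that
every connected manifold with boundary $S^{n-1}$ is equivalent to $D^n$.

For a Euclidean $G$-vector bundle $\alpha$ we write $D(\alpha)$,
$S(\alpha)$, $\PP(\alpha)$ for its disc, sphere and projective bundles,
and $S^\alpha$ for its fiberwise one-point compactification. For bundles
$\alpha,\beta$ of positive rank over a closed $G$-manifold $Z$, put
\[
 \Pi(\alpha,\beta)=(S^\alpha\times_Z S^\beta)\setminus
 \operatorname{int}D(\alpha\oplus\beta).
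\]
This is the fiberwise plumbing of $S^\alpha\times D(\beta)$ and
$D(\alpha)\times S^\beta$. It also arises from $D(\alpha\oplus\beta)$ by
fiberwise surgery on a standard copy of
$S(\alpha)\times D(\R\oplus\beta)$, with belt sphere $S^\beta$.

\begin{lm} \label{lm_prod}
We have $S^\alpha\times_ZS^\beta\sim S^{\alpha\oplus\beta}$ and
$\Pi(\alpha,\beta)\sim D(\alpha\oplus\beta)$.
\end{lm}

\begin{proof}
Blowing up the section at infinity turns $S^\alpha$ into
$\PP(\alpha\oplus\R)$. The blowup of
$\PP(\alpha\oplus\R)\times_Z\PP(\beta\oplus\R)$ along
$\PP(\alpha)\times_Z\PP(\beta)$ equals the blowup of
$\PP(\alpha\oplus\beta\oplus\R)$ along $\PP(\alpha)\sqcup\PP(\beta)$:
both are the closure of the graph of the identity of
$\alpha\oplus\beta$. All centers lie at infinity, which gives the second
assertion.
\end{proof}

\subsection{The parity of a surgery} \label{ssec_parity}

In this subsection there is no group. The {\em exterior} of a surgery
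on $S^p\times D^{q+1}\subset X$ is the complement of the interior of this
region. Its boundary contains the {\em parallel} $S^p\times\mathrm{pt}$
and the {\em meridian} $\mathrm{pt}\times S^q$. We call the surgery
{\em even} if the parallel is null-homologous in the exterior;
equivalently, if the belt sphere has odd intersection with a cycle in
the surgered manifold. We call it {\em odd} if $p=q$ and the sum of
parallel and meridian is null-homologous in the exterior. We use three
elementary facts.

(i) A surgery on a null-homologous sphere is even or odd. If $X$ is
closed, then any surgery is even, or has an even reverse, or is odd.
Indeed, the classes on $S^p\times S^q$ which die in the exterior form
their own annihilator.

(ii) Give $\RP^{2j}$ its standard handle decomposition, and let $W_-$
and $W_+$ be the unions of the handles of index $<j$ and $\leq j$. The
surgery from $\partial W_-$ to $\partial W_+$ is odd. Indeed, these
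manifolds are diffeomorphic, whereas an even surgery raises the total
Betti number by two.

(iii) Suppose two odd surgeries take place in different summands of a
connected sum. Slide the first sphere over the second. The new sphere
has even self-linking number and links the second sphere once. Thus the
two odd surgeries can be replaced by an even surgery followed by one
whose reverse is even.

\subsection{Borel homology} \label{ssec_borel}

Write $H^G_*(M)$ and $H_G^*(M)$ for the homology and cohomology of
$(M\times S^\infty)/G$. For a free action they are those of $M/G$. Both
are modules over $H_G^*(\mathrm{pt})=\F_2[w]$, where $w$ lowers the
homological degree by one. Borel homology classes are represented by
maps from closed free $G$-manifolds. Intersecting these gives a pairing
\[
 H_i^G(M)\times H^G_{n-i}(M)\longrightarrow\F_2,\qquad n=\dim M,
\]
for which $w$ is self-adjoint. The {\em height} of $M$ is
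\[
 h(M)=\sup\{\,i \mid w^i\neq0\text{ in }H_G^*(M)\,\}.
\]
It is infinite if there is a fixed point, and at most $n$ otherwise.
A map of odd degree is injective on Borel cohomology, by the projection
formula, so its source and target have the same height. In particular,
equivalent manifolds have the same height.

Let $G$ act antipodally on $S^b$, and put $E_b(M)=(M\times S^b)/G$. Up
to homotopy this is an $S^b$-bundle over the Borel construction, with
Euler class $w^{b+1}$. By the Gysin sequence, the map
$H_*(E_b(M))\to H_*^G(M)$ has image $\ker w^{b+1}$, and its kernel
consists of the full preimages $z^!$ of classes $z\in H^G_{*-b}(M)$.
The manifold $E_b(M)$ also fibers over $\RP^b$, with fiber $M$.

\begin{lm} \label{lm_fiber}
If the image of $x\in H_i(M)$ in $H_i^G(M)$ is divisible by $w^b$, then
$x$ is the intersection of a class in $H_{i+b}(E_b(M))$ with the fiber.
\end{lm}

\begin{proof}
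Write the image as $w^by$. Then $w^{b+1}y=0$, so $y$ lifts to $E_b(M)$.
The intersection of a lift with the fiber also has image $w^by$, so it
differs from $x$ by the transfer of some $z\in H_i^G(M)$. This transfer
is the intersection of $z^!$ with the fiber. Add $z^!$ to the lift.
\end{proof}

Finally we recall two facts on unoriented bordism~\cite[\S17]{CF}.
A map $f\colon Q\to X$ from a closed manifold bounds if and only if
$f_*(c\cap[Q])=0$ for every monomial $c$ in the Stiefel--Whitney classes
of $Q$, including $c=1$. Moreover, $\mathfrak N_*(X)$ is a free
$\mathfrak N_*$-module on representatives of a basis of $H_*(X)$.

\section{Simplifying cycles by blowups} \label{sec_tools}

\subsection{Extending an equivalence from a submanifold}

\begin{prop} \label{prop_ext}
Let $F\subset M$ be a neat submanifold of positive codimension with
normal bundle $\nu=\nu_+\oplus(\nu_-\otimes\sigma)$. Assume that $G$ acts
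trivially on the fibers of $\nu_\pm$ over fixed points, that $\nu_-$ has
rank at most one, and that $\nu_\pm$ are framed over $\partial F$.

If $F\sim F'$, then $M$ is equivalent to a manifold containing $F'$ as a
neat submanifold with the same boundary, whose normal bundle is a
product $F'\times U$ extending the given trivialization. All
modifications take place in an arbitrarily small neighborhood of $F$.
\end{prop}

\begin{proof}
For a closed hypersurface $D$ in the interior of $F$, let $\OO(D)$ be the
associated real line bundle. It is trivialized off $D$, and its square
is trivial. If we blow up $M$ along $C\subset F$, then $F$ is replaced by
its blowup along $C$, and $\nu$ by its pullback tensored with $\OO(E)$,
where $E$ is the exceptional hypersurface in the new $F$. For $C=D$ this
leaves $F$ unchanged and tensors $\nu$ with $\OO(D)$. We call this
{\em twisting along}~$D$.

We first trivialize $\nu$. A generic section of $\nu_+$ extending the
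first vector of the framing is transverse to zero, since invariant
sections span all fibers. After we blow up its zero set, it spans a line
subbundle. Repeating this, we split $\nu_+\oplus\nu_-$ into line bundles
$L_i$, compatibly with the framing. Generic sections give
$L_i=\OO(D_i)$. Twisting along $D_1$ makes $L_1$ trivial.

If there are further summands, we may assume $L_1\subset\nu_+$. For
$i>1$, consider over $D_i$ the normal planes spanned by the first and
the $i$-th summand. Take in each plane a small circle through the origin
with center on the positive $L_1$-axis. These circles form a closed
submanifold which meets $F$ cleanly along $D_i$, and is tangent there to
the $i$-th summand. Blowing it up tensors all other summands with
$\OO(D_i)$. If we then twist along $D_i$, the bundle $L_i$ becomes
trivial and the other summands are restored. Thus we may assume
$\nu=F\times U$.

It remains to follow one step of the chain from $F$ to $F'$. For a
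blowup, blow up the same center in $M$ and twist along $E$.

For a blowdown, let $F$ be the blowup of $F'$ along a center $C$ with
normal bundle $\mu$, and let $\tau$ be the tautological bundle on
$E=\PP(\mu)$. Twist along $E$. Now $E$ has normal bundle
$\tau\otimes(\R\oplus U)$ in $M$. Blow up $E$ once more. The exceptional
hypersurface is $\PP(\mu)\times\PP(\R\oplus U)$, with normal bundle
$\tau\otimes\tau'$, where $\tau'$ is the second tautological bundle.
Hence it can be blown down to $C\times\PP(\R\oplus U)$, with normal
bundle $\mu\otimes\tau'$. Near this center, $F$ maps onto the part of
$\mu\otimes\tau'$ over $C\times[\R]$. Its image is therefore a copy of
$F'$, with normal bundle $U$ near $C$. At $0\neq v\in\mu$ this
trivialization differs from the old one by the positive factor $|v|^2$,
so the two can be patched together.
\end{proof}

\subsection{Resolving a cycle away from its boundary}

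The next statement is a relative form of the resolution of cycles
in~\cite{AK1}. Its proof uses that every closed $G$-manifold is
diffeomorphic to a nonsingular real algebraic $G$-set~\cite{DMS}. It
also uses embedded resolution and principalization of ideals, for real
algebraic and real analytic manifolds; these are canonical, hence
equivariant~\cite{BiM}.

\begin{prop} \label{prop_res}
Let $f\colon(F,\partial F)\to(M,\partial M)$ be a map with $F/G$
connected and $k=\dim M-\dim F>0$, which embeds
$\partial F\neq\emptyset$ with framed normal bundle. Assume one of the
following:
\begin{itemize}
\item[(a)] $G$ acts freely on both manifolds, or trivially on both;
\item[(b)] $\partial M=G\times\Sigma$, with $\Sigma$ stably
parallelizable.
\end{itemize}
Then some iterated blowup of $M$ contains a neat submanifold $F_1$ with
boundary $f(\partial F)$, and there are maps of $G$-manifolds
$F\leftarrow F_2\to F_1$ which are the identity on the boundaries. The
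quotients $F_1/G$ and $F_2/G$ are connected.
\end{prop}

\begin{proof}
In case (a) we work with the quotients and the trivial group $\Gamma$,
and pull the result back. In case (b) we put $\Gamma=G$. To keep the
centers off $\partial M$, we map $M$ to a larger manifold so that
$\partial M$ lands in a set of dimension $k$.

We may assume that $f$ is smooth, preserves interiors, and is a product
near the boundary. Let $\psi\colon\partial M\to\Gamma\times S^k$ be the
Pontryagin--Thom map, with $\psi^{-1}(\Gamma\times0)=\partial F$. For
large $m$, complete it to an embedding $(\psi,j)$ into the boundary of
$B=\Gamma\times S^k\times D^m$. The normal bundle of this embedding is a
stable normal bundle of $\partial M$. It therefore extends to a bundle
$\xi$ over $M$: a stable normal bundle of $M$ in case (a), a framed
bundle in case (b). Choose a tubular neighborhood of $\partial M$ in
$\partial B$ which meets $\Gamma\times0\times D^m$ exactly in the part
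over $\partial F$, and glue:
\[
 N=D(\xi)\cup B,\qquad F'=D(f^*\xi)\cup(\Gamma\times0\times D^m).
\]
The induced map $f'\colon F'\to N$ is an embedding over $B$. Round the
corners, and replace $N$, $F'$, $f'$ by their doubles.

Attach an exterior collar to $M$. For $p$ in a small closed ball in the
interior of $D^m$, define $s_p\colon M\to N$ to be the zero section on
the original manifold. On the collar, let it move $(\psi(x),j(x))$ to
$(\psi(x),p)$ with constant first coordinate, and be stationary near the
end. Each $s_p$ is transverse to $f'$, and $f$ is the pullback of $f'$.

Regard $N$ and $F'$ as nonsingular real algebraic $\Gamma$-sets.
Polynomial approximation, averaging and retraction onto $N$ give a Nash
map $g$ which is $C^1$-close to $f'$. Its pullback along each $s_p$ is a
small perturbation of $f$. Near $\partial M$ this perturbation can be
undone by an isotopy at the end, and we ignore it.

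The Zariski closure $Z$ of $g(F')$ has dimension $m$. Take an embedded
resolution $\widetilde Z\subset\widetilde N\to N$ with centers over
$\Sing Z$. It is the blowup of an ideal supported on $\Sing Z$.
Principalizing the pullback of this ideal gives an iterated blowup
$F_2'\to F'$ on which $g$ lifts to a map $F_2'\to\widetilde Z$. Let
$F_1'$ be the union of the components of $\widetilde Z$ over which this
map has odd degree. Counting preimages shows that, off $\Sing Z$, the
manifold $F_1'$ coincides with $g(F')$ in the region over which $g$ is an
embedding.

Since $\dim\Sing Z<m$, we can choose $p$ so that
$\Gamma\times S^k\times p$ misses $\Sing Z$. On a neighborhood of
$\partial M$, the map $s_p$ then avoids the centers and is transverse to
$F_1'$. As $G$ acts trivially on the fibers of $\xi$ over fixed points,
$s_p$ belongs to a finite-dimensional family of equivariant maps which
is constant near $\partial M$ and submersive outside that neighborhood.
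By Sard's theorem, a general nearby member is transverse to the maps
into $N$ from all centers, from $F_1'$, and from $F_2'$. Pulling back
along it gives the required blowups, together with $F_1$ and $F_2$.

Finally, a component of $F_2/G$ with nonempty boundary has degree one
over $F/G$, so it contains the whole boundary. We keep only this
component and the component of $F_1/G$ to which it maps.
\end{proof}

\section{Linearizing involutions} \label{sec_main}

\subsection{Free involutions} \label{ssec_free}

\begin{thm} \label{thm_odd}
Let $M$ and $M_0$ be free $G$-manifolds of dimension $n$ with connected
quotients. If there is a map $M\to M_0$ of odd degree which is the
identity on the boundaries, then $M\sim M_0$.
\end{thm}

The theorem is clear for $n\leq1$. We argue by induction, and
{\em assume it in dimensions below $n$} in the next two statements.

\begin{lm} \label{lm_std}
Let $M$ be an $n$-dimensional $G$-manifold which is free or satisfies
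condition~{\rm(b)} of Proposition~\ref{prop_res}. Let $F_0$ be a free
$G$-manifold of smaller dimension with connected quotient, and let
$\partial F_0\neq\emptyset$ be embedded in $\partial M$ with framed
normal bundle. Suppose that some $G$-manifold $F$ with
$\partial F=\partial F_0$ maps to both $M$ and $F_0$, extending the
inclusions. Then $M$ is equivalent to a manifold in which the embedding
and its framing extend over $F_0$.
\end{lm}

\begin{proof}
As at the end of the last proof, we may assume $F/G$ connected. Apply
Proposition~\ref{prop_res}. The manifold $F_2$ is free, and so is $F_1$,
which has the same height. By induction, $F_1\sim F_2\sim F_0$. Now apply
Proposition~\ref{prop_ext}.
\end{proof}

A {\em free surgery} is a surgery on an embedded copy of
$G\times S^a\times D^{n-a}$. We write $S$ for one of the two core spheres
and for its class in $H_a^G(M)$. Note that $wS=0$.

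\begin{prop} \label{prop_key}
Let $M$ be an $n$-dimensional $G$-manifold which is free or closed, with
$M/G$ connected. Consider a free surgery with $1\leq a\leq n-2$. Suppose
there are an integer $0\leq b<n-a$ and classes $y\in H^G_{a+b}(M)$,
$y^*\in H^G_{n-a}(M)$ such that
\begin{equation} \label{eq_key}
 w^by=S,\qquad w^{b+1}y^*=0,\qquad y^*\cdot S=1.
\end{equation}
If $2a+b=n$, suppose also that $y\cdot S=0$. Then the surgered manifold
is equivalent to $M$.
\end{prop}

\begin{proof}
An equivalence relative to the surgery region is also an equivalence of
the surgered manifolds, so we may change $M$ by such equivalences. The
classes $y,y^*$ are carried along by Gysin pullback and pushforward,
which preserve the hypotheses. Let $M_S$ be the exterior of the surgery,
and put $l=n-a-b\geq1$. Below, $G$ acts antipodally on $S^b$ and on its
subspheres, and trivially on $S^a$ and $D^l$.

\smallskip
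{\em Step 1: moving $y^*$ off the fixed set.}
Suppose that $M$ is closed and has fixed points. Lift $y^*$ to $E_b(M)$.
Since $y^*\cdot S=1$, a meridian of $S\times S^b$ is null-homologous in
$E_b(M_S)$. Being a sphere, it is null-bordant. Hence the two meridians
in $\partial M_S$ bound a $G$-manifold which maps to $M_S\times S^b$.
Apply Proposition~\ref{prop_res}, and cap off $F_1$ and $F_2$ by the
meridian discs. The capped $F_2$ maps to $S^b$, so both capped manifolds
have height at most $b$. We replace $y^*$ by the class of the capped
$F_1$. From now on, $y^*$ is a class of the free part of $M$, and
$w^{b+1}y^*=0$ holds there. All further modifications take place in the
free part.

\smallskip
{\em Step 2: making $S$ a fiber of $Y=S^b\times S^a$.}
There is nothing to do if $b=0$, so let $b\geq1$. The intersection of $y$
with $S$ lies in $H_{2a+b-n}(S^a)$, and vanishes by our hypotheses. Thus
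$y$ comes from $M_S$. The meridian is zero in $H^G_*(M_S)$, because
$y^*\cdot S=1$. Hence, in $M_S$, the class $w^by$ is that of the parallel
$S'$. In particular $w^b\neq0$ in $H_G^*(M_S)$, so the class of a point
is divisible by $w^b$ as well.

The diagonal sphere $\Delta\subset S'\times S^a\subset M_S\times S^a$ has
class $S'\times\mathrm{pt}+\mathrm{pt}\times S^a$. By what we have just
seen, it satisfies the hypothesis of Lemma~\ref{lm_fiber}. Therefore
$\Delta\times S^{b-1}$ is null-homologous in the complement of an open
tubular neighborhood of the fiber in $E_b(M_S\times S^a)$. It is stably
parallelizable, hence null-bordant there.

Let $S^b_\circ$ be $S^b$ with two antipodal open discs removed, and put
$F_0=S^b_\circ\times S^a$. The double cover of the null-bordism is a
$G$-manifold $F$ with $\partial F=\partial F_0$ which maps to $F_0$ and
to $M_S$. On the boundary, the second map is the projection onto
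$G\times S'$. This is homotopic to the standard framed inclusion
\[
 G\times S^a\times S^{b-1}\subset G\times S^a\times S^{n-a-1},
\]
because $b<n-a$. Apply Lemma~\ref{lm_std} and glue the surgery region
back in. Now $M$ contains $Y\times D^l$, and the surgery region is the
part over two antipodal discs in $S^b$.

\smallskip
{\em Step 3: normalizing the intersection of $y^*$ with $Y$.}
Since $y^*\cdot S=1$, this intersection is
\[
 [\RP^b\times\mathrm{pt}]+\varepsilon\,[\RP^{b-a}\times S^a]
 \in H_b(\RP^b\times S^a),
\]
with $\varepsilon=0$ if $a>b$. Suppose that $\varepsilon=1$. Choose
$Y_0=S^{b-a}\times S^a\subset Y$ away from the surgery region, and
replace its neighborhood $Y_0\times D(\sigma^a\oplus\R^l)$ by
$Y_0\times\Pi(\sigma^a,\R^l)$. This is an equivalence by
Lemma~\ref{lm_prod}.

Re-embed $Y$, with its framing, using the disc in $\Pi(\sigma^a,\R^l)$
which lies on $S^{\sigma^a}\times0$. Pull $y^*$ back along a map
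$\Pi(\sigma^a,\R^l)\to D(\sigma^a\oplus\R^l)$ extending the identity of
the boundary. Its intersection with $Y$ is unchanged, since this map
takes the new embedding of $Y$ to the old one up to homotopy. The
submanifold $Y_0\times\infty\times S^l$ has dimension $n-a$ and height
$b-a$, and it meets $Y$ transversally in $Y_0$. Adding its class to
$y^*$, we achieve $\varepsilon=0$.

\smallskip
{\em Step 4: realizing $y^*$ by $S^b\times S^l$.}
We work in a compact part $M^f$ of the free part which contains
$Y\times D^l$ and in which $y^*$ is defined and killed by $w^{b+1}$. Lift
$y^*$ to $E_b(M^f)$. The intersection of the lift with $E_b(Y)$ projects
to $[\RP^b\times\mathrm{pt}]$. So does the class of
\[
 C=\{(x,\mathrm{pt},x)\mid x\in S^b\}/G\subset E_b(Y).
\]
By the Gysin sequence the two differ by a multiple of $\mathrm{pt}^!$,
which is the intersection of $(w^by^*)^!$ with $E_b(Y)$. We may therefore
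choose the lift so that its intersection is $[C]$.

It follows that $C\times S^{l-1}$ is null-homologous in $E_b(M_Y)$, where
$M_Y$ is the exterior of $Y$ in $M^f$. Its Stiefel--Whitney classes are
polynomials in $w$, so it is null-bordant. The double cover of a
null-bordism maps to $M_Y$ and to $S^b$. Since $D^l$ is contractible, it
also maps to $F_0=S^b\times D^l$, extending the identity of the boundary.
By Lemma~\ref{lm_std} we may assume that $M_Y$ contains
$S^b\times D^l$ with a framing that extends the standard one along
$S^b\times\mathrm{pt}\times S^{l-1}$. Together with $Y\times D^l$, a
tubular neighborhood of it forms a copy of
\[
 A=S^b\times\Pi(\R^l,\R^a)
\]
which contains the surgery region.

\smallskip
{\em Step 5: the surgery in the model.}
The manifold $A$ arises from $A_0=S^b\times D^{l+a}$ by a fiberwise
surgery. The trace of this surgery is obtained by attaching
$S^b\times D^l\times D^{a+1}$. Attach first the part over
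$S^b_\circ=S^{b-1}\times D(\sigma)$, and then the part over the two
remaining discs. The latter is a free pair of handles whose framed belt
spheres are $S$ and its translate.

Our surgery thus undoes the second attachment. Its result $A'$ arises
from $A_0$ by replacing $S^{b-1}\times D(\R^l\oplus\R^a\oplus\sigma)$
with $S^{b-1}\times\Pi(\R^l,\R^a\oplus\sigma)$; for $b=0$ it is $A_0$
itself. By Lemma~\ref{lm_prod}, $A\sim A_0\sim A'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_odd}]
Let $n\geq2$. Put $X=M/G$ and $X_0=M_0/G$. Every manifold over $X_0$
carries the induced double cover, and equivalences will refer to these
covers.

We claim that a surgery on $X$ with connected result is an equivalence
whenever the map to $X_0$ extends over its trace. Let $S$ be the surgery
sphere and $a$ its dimension.

If $a=0$, the two feet of a lifted handle lie in the same component of
$M$. Indeed, $M\to M_0$ is bijective on components, since both manifolds
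have the same height. The surgery is thus a connected sum with a
trivially covered manifold, and Theorem~\ref{thm_Mi} applies. The case
$a=n-1$ is the reverse of this one.

Let $1\leq a\leq n-2$. The class $S$ lies in the kernel $K$ of
$H_*(X)\to H_*(X_0)$. Since the map has odd degree and is the identity on
the boundary, the intersection form is nondegenerate on the
$\F_2[w]$-module $K$, and $K_n=0$.

Suppose that $S\neq0$. Write $S=w^by$ with $y\in K$ and $b$ maximal; then
$a+b<n$. As $w^{b+1}K$ is the annihilator of $\ker(w^{b+1}|_K)$, there is
a class $y^*$ satisfying~\eqref{eq_key}. If $2a+b=n$, let
$v\in H^a(X,\partial X)$ be dual to $y$. Applying the total Steenrod
square to $w^{b+1}v=0$ gives $w^{b+1}\mathrm{Sq}\,v=0$. The Cartan
formula then yields
\[
 y\cdot S=\langle w^bv^2,[X]\rangle
 =\langle\mathrm{Sq}^a(w^bv),[X]\rangle=0,
\]
because $w^bv$ is dual to the framed sphere $S$. So
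Proposition~\ref{prop_key} applies.

Suppose that $S=0$. If the surgery is even, the belt sphere has nonzero
class, and we apply the preceding paragraph to the reverse surgery. If
it is odd, with result $X'$, take $W_\pm\subset\RP^{n+1}$ as
in~\ref{ssec_parity}, mapped to a point of $X_0$.
Fact~\ref{ssec_parity}(iii) and the cases already treated give
$X\#\partial W_-\sim X'\#\partial W_+$. By Theorem~\ref{thm_Mi},
$X\sim X'$. The claim is proved.

A connected bordism between connected manifolds has an ordered handle
decomposition without handles of bottom or top index, and then all its
levels are connected. So connected manifolds of odd degree over $X_0$
which are bordant over $X_0$, relative to the boundary, are equivalent.

The singular manifold $X\cup_\partial X_0\to X_0$ has zero fundamental
class in $H_n(X_0)$. It is therefore bordant to a union of maps
$Z_i\times P_i\to Z_i\to X_0$, with $Z_i$, $P_i$ closed and connected and
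$k_i=\dim P_i>0$. Hence
\[
 X\ \sim\ X\,\#\,\mathop{\#}_i\,(Z_i\times S^{k_i})
 \ \sim\ X\,\#\,\mathop{\#}_i\,(Z_i\times P_i)\ \sim\ X_0 .
\]
The outer equivalences come from bordisms, and the middle one from
Theorem~\ref{thm_Mi} applied to the $P_i$.
\end{proof}

Put $L_{n,h}=S^h\times S^{n-h}$ for $1\leq h<n$, with the antipodal
action on the first factor, and let $L_{n,n}$ be the antipodal
$n$-sphere.

\begin{thm} \label{thm_free}
A closed connected free $G$-manifold $M$ of dimension $n$ and height $h$
is equivalent to $L_{n,h}$.
\end{thm}

\begin{proof}
Since $M$ is connected, $1\leq h\leq n$. As $w^{h+1}=0$, the fundamental
class of $M/G$ lifts to a class $e\in H_n(E_h(M))$. If $h=n$, then $e$
has odd degree over $\RP^n$ as well.

If $h<n$, choose a class in $H_h(M/G)$ on which $w^h$ is nonzero, and
lift it to $c\in H_h(E_h(M))$. The class
$e\times\mathrm{pt}+c\times[S^{n-h}]$ of $E_h(M)\times S^{n-h}$ has odd
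degree over $M/G$ and over $\RP^h\times S^{n-h}$.

In either case, represent the class by a closed connected manifold. Its
double cover maps with odd degree to $M$ and to $L_{n,h}$, and
Theorem~\ref{thm_odd} applies to both maps.
\end{proof}

\subsection{Involutions with fixed points} \label{ssec_fixed}

A {\em mirror} is a component of the fixed set of codimension one. Let
$L_{n,\infty}=S^{\R^{n-1}\oplus\sigma}$ be the sphere with a reflection.
For the sake of induction we prove a pointed statement.

\begin{thm} \label{thm_fixed}
Let $M$ be a closed connected $G$-manifold of dimension $n$, and let $x$
be a point on a mirror. Then $M\sim L_{n,\infty}$ relative to $x$.
\end{thm}

Equivalently, the complement of a small open invariant disc around $x$
is equivalent to $D(\R^{n-1}\oplus\sigma)$.

In this subsection all equivalences are relative to a mirror point $x$
outside the surgery regions. We allow $x$ to be moved within its mirror,
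which does not change the pair $(M,x)$ up to diffeomorphism. So we may
assume that $x$ avoids any center of codimension at least two, and any
submanifold which contains no open part of its mirror. In particular,
the proof of Proposition~\ref{prop_key} gives an equivalence relative
to~$x$.

The Steenrod square argument above is no longer available, and the case
$y\cdot S=1$ does occur. We cancel it against an explicit model.

\begin{lm} \label{lm_model}
Let $a,b\geq1$ and $n=2a+b$. There are a closed $n$-dimensional
$G$-manifold $P$, a free surgery on an $a$-sphere $S_P\subset P$ with
result $P'$, and a class $y_P$, such that $w^by_P=S_P$ and
$y_P\cdot S_P=1$. Both $P$ and $P'$ are equivalent to $L_{n,\infty}$
relative to a common mirror point.
\end{lm}

\begin{proof}
The $G$-manifold $W=\PP(\R^{b+1}\oplus\sigma)$ has an isolated fixed
point and a mirror. Take disjoint invariant discs $B_1$ around the
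isolated point and $B_2$ around a mirror point. Choose an invariant
function $\varphi$ with regular value $0$ and
$\{\varphi\leq0\}=B_1\cup B_2$. Put
\[
 P=\{(u,[p:q:z])\in W\times\PP(\R^a\oplus\R^a\oplus\R)\mid
 \langle p,q\rangle=\varphi(u)z^2\}.
\]
Project this quadric bundle from the section on which only $q_a$ is
nonzero. This identifies the blowup of $P$ along that section with the
blowup of $W\times\RP^{2a-1}$ along the smooth center
\[
 p_a=0,\qquad \textstyle\sum_{i<a}p_iq_i=\varphi(u)z^2 .
\]
Both factors of $W\times\RP^{2a-1}$ are blowups of spheres. By
Lemma~\ref{lm_prod} and its proof, $P\sim L_{n,\infty}$ relative to a
general mirror point. This holds for every invariant $\varphi$ with
regular value $0$.

Join $u_1\in\partial B_1$ to $u_2\in\partial B_2$ by an arc $\gamma$
outside the discs and disjoint from its translate. We may take $\varphi$
to have a critical point of index one on $\gamma$, with descending arc
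$\gamma$, whose orbit is the whole critical set at the least positive
critical value. Replacing $\varphi$ by $\varphi-c$, with $c$ just above
that value, changes $P$ by a free surgery on
\[
 S_P=\{(u,[p:p:1])\mid u\in\gamma,\ |p|^2=\varphi(u)\}.
\]
This defines $P'$.

Over a zero $u$ of $\varphi$, the fiber of $P$ contains
$R_u=\{q=0\}\cong\RP^a$. The points of $P$ over $\gamma$ with
$q=\kappa p$ for some $0\leq\kappa\leq1$ form a chain parametrized by
\[
 \{(u,[p:z])\in\gamma\times\RP^a\mid |p|^2\geq\varphi(u)z^2\}.
\]
Its boundary is $S_P+R_{u_1}+R_{u_2}$.

The free submanifold $\partial B_1\times\{q=0\}\cong S^b\times\RP^a$
meets $S_P$ transversally in one point, and its class $y_1$ satisfies
$w^by_1=R_{u_1}$. The sphere $\partial B_2$ is connected and contains a
fixed point $u_3$. Hence $R_{u_2}=w^by_2$ in Borel homology, where $y_2$
is represented by the projection $S^b\times R_{u_3}\to R_{u_3}$. This
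cycle misses $S_P$. Take $y_P=y_1+y_2$.
\end{proof}

\begin{prop} \label{prop_dual}
Let $M$ be a closed connected $n$-dimensional $G$-manifold with a
mirror. A free surgery on an $a$-sphere $S$, with $1\leq a\leq n-2$, is
an equivalence whenever $S$ has odd intersection with some class in
$H^G_{n-a}(M)$.
\end{prop}

\begin{proof}
That class is killed by a power of $w$, so we can write $S=w^by$ with $b$
maximal. By linear duality there is $v\in H^a_G(M)$ with $w^{b+1}v=0$ and
$v(S)=1$. By the Gysin sequence, $v$ is the fiber integral of a
cohomology class of the closed manifold $E_b(M)$. Let $y^*$ be the image
of its Poincar\'e dual in $H^G_{n-a}(M)$. Then~\eqref{eq_key} holds.

From $y\cdot w^by^*=1$ we get $b\leq n-a$. In case of equality, $w^by^*$
would be the class of a point. This class is divisible by $w^{b+1}$,
because $M$ has a fixed point, and so it pairs trivially with $y$. Hence
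$b<n-a$, and Proposition~\ref{prop_key} applies unless $2a+b=n$ and
$y\cdot S=1$.

In this remaining case $b\geq1$, since a framed sphere has zero
self-intersection. Form the connected sum $M\#P$ at mirror points, with
$P$ from Lemma~\ref{lm_model}. Removing a disc does not affect the
classes $y,y_P$ or their relations. Slide $S$ over $S_P$. The new sphere
has class $S+S_P$, and it satisfies the hypotheses of
Proposition~\ref{prop_key} with $y+y_P$ and $y$ in the roles of $y$ and
$y^*$. Perform this surgery.

The class $y+y_P$ comes from the exterior. In the surgered manifold it is
killed by $w^b$ and still has odd intersection with $S_P$. So $S_P$ is no
longer divisible by $w^b$, and the surgery on $S_P$ is covered by the
first part of the proof. If $M'$ is the result of the original surgery,
we obtain $M\sim M\#P\sim M'\#P'\sim M'$.
\end{proof}

Let $X$ be a connected $n$-manifold with nonempty boundary, equipped with
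a double cover. Identifying the two points over each point of
$\partial X$ gives a closed connected $G$-manifold $M(X)$, with orbit
space $X$ and fixed set $\partial X$. Cutting along the mirrors shows
that every closed connected $G$-manifold whose fixed set is a nonempty
hypersurface has this form. Attaching a $j$-handle to $X$, and extending
the cover, changes $M(X)$ by a surgery on
\begin{equation} \label{eq_region}
 S^{j-1}\times D(\R^{n-j}\oplus\sigma).
\end{equation}

\begin{prop} \label{prop_handle}
Assume Theorem~\ref{thm_fixed} in dimensions below $n$. If $H$ is a
handle of index $1\leq j\leq n-1$, then $M(X\cup H)\sim M(X)$.
\end{prop}

\begin{proof}
Let $S\subset\partial X$ be the attaching sphere. We call $H$ even or odd
if the surgery on $\partial X$ is so. Let $H^*$ be the $(n-j)$-handle
attached to $X\cup H$ along the belt sphere of $H$, with the cover
extended by doubling. Then $X\cup H\cup H^*$ is the result of surgery on
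a parallel copy $S_1$ of $S$ in the interior of $X$; compare~\cite{BNR}.
By~\ref{ssec_parity}(i), the following five cases are exhaustive.

\smallskip
{\em Case 1: $H$ is even.}
The parallel of $S$ is null-homologous, hence null-bordant, in the
exterior of $S$ in $\partial X$. If $j<n-1$, apply
Proposition~\ref{prop_res} in this exterior, and blow up the same centers
in $M(X)$. The parallel now bounds a connected submanifold $F_1$ of the
fixed set. If $j=n-1$, each of the two parallels bounds a component of
the exterior, and we let $F_1$ be one which does not contain $x$.

By Theorem~\ref{thm_Mi}, $F_1\sim D^j$. Apply
Proposition~\ref{prop_ext} in the exterior of~\eqref{eq_region}. The
parallel then bounds a disc with normal bundle
$\beta=\R^{n-j-1}\oplus\sigma$, trivialized compatibly
with~\eqref{eq_region}. The surgery therefore replaces a copy of
$D(\R^j\oplus\beta)$ by $\Pi(\R^j,\beta)$, and Lemma~\ref{lm_prod}
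applies.

\smallskip
{\em Case 2: $j\geq2$ and $S\neq0$ in $H_{j-1}(X)$.}
The double of $X$ retracts onto $X$, so $S$ is nonzero in the double. By
duality, its meridian bounds in its exterior there. By
Proposition~\ref{prop_res}, after blowups away from $S$, the double
contains a closed submanifold which meets a tubular neighborhood of $S$
in a single meridian disc.

View the orbit map as a smooth map from $M(X)$ to the double, with a
fold along the mirrors. After a small isotopy of the double, fixed near
$S$, it is transverse to the centers and to this submanifold. Pull them
back. We obtain, in an iterated blowup of $M(X)$, a closed submanifold
which meets~\eqref{eq_region} in one disc $D(\alpha)$, where
$\alpha=\R^{n-j}\oplus\sigma$. Keep the component $F_1$ containing this
disc. Its normal bundle is pulled back along an invariant map, so $G$
acts trivially on its fibers over fixed points.

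Since $\dim F_1=n-j+1<n$, the induction hypothesis gives
$F_1\setminus\operatorname{int}D(\alpha)\sim D(\alpha)$. By
Proposition~\ref{prop_ext} we may assume that $S$ is the belt sphere of
an embedded copy of $\Pi(\alpha,\R^{j-1})$. The surgery turns this copy
into $D(\alpha\oplus\R^{j-1})$, and Lemma~\ref{lm_prod} applies.

\smallskip
{\em Case 3: $j\geq2$, $H^*$ is even, and $S=0$ in $H_{j-1}(X)$.}
By Case~1, $M(X\cup H)\sim M(X\cup H\cup H^*)$. A copy of $S$ lying
deeper in the collar than $S_1$ bounds a chain which misses $S_1$. Thus
the surgery on $S_1$ is even. Its belt sphere, of dimension $n-j$, has
odd intersection with a cycle in the free part.
Proposition~\ref{prop_dual} gives $M(X\cup H\cup H^*)\sim M(X)$.

\smallskip
{\em Case 4: $j=1$ and $H^*$ is even.}
As in Case~3, it suffices to treat a free surgery on a $0$-sphere in
$M(X)$. After blowing up a mirror point other than $x$, the free part is
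connected. We can then move the two feet into a disc which is disjoint
from its translate. The surgery becomes a connected sum along a free
orbit with a closed connected manifold, and Theorem~\ref{thm_Mi} applies.

\smallskip
{\em Case 5: $H$ is odd.}
Here $n=2j$. Take $W_\pm\subset\RP^n$ as in~\ref{ssec_parity}, with
trivial covers, and write $\natural$ for the boundary connected sum.
Only the middle handle of $\RP^n$ can be odd. By the previous cases,
\[
 M(X\natural W_-)\sim M(X),\qquad
 M(X\natural W_+)\sim M(X\#\RP^n)\sim M(X),
\]
where the last equivalence is the blowup of a free orbit. The same holds
with $X\cup H$ in place of $X$. Form the sums on the boundary component
containing $S$. Then $(X\cup H)\natural W_+$ arises from $X\natural W_-$
by attaching two odd handles. By~\ref{ssec_parity}(iii), a handle slide
replaces them by two handles which are not odd. Hence
\[
 M(X\cup H)\sim M((X\cup H)\natural W_+)\sim M(X\natural W_-)\sim M(X).
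 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_fixed}]
For $n=1$ the manifold is $L_{1,\infty}$. For $n\geq2$ we use induction.
Blow up all fixed components of codimension at least two. The result has
the form $M(X)$. Being connected with nonempty boundary, $X$ is obtained
from a disc by attaching handles of indices between $1$ and $n-1$.

Remove these handles one at a time by Proposition~\ref{prop_handle}. At
each stage $x$ can be moved off the last handle within its boundary
component, since that handle has positive index. We end with
$M(D^n)=L_{n,\infty}$.
\end{proof}

\begin{thm} \label{thm_main}
Two closed connected $n$-manifolds with nontrivial smooth involutions are
equivalent if and only if they have the same height. There are exactly
$n+1$ classes, represented by $L_{n,1},\dots,L_{n,n}$ and
$L_{n,\infty}$.
\end{thm}

\begin{proof}
The height is an invariant, and $L_{n,h}$ has height $h$. Free
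involutions are covered by Theorem~\ref{thm_free}. If there are fixed
points, blowing up a fixed component produces a mirror, and
Theorem~\ref{thm_fixed} applies.
\end{proof}

\section{Examples and actions of larger groups} \label{sec_expl}

\subsection{Some classical involutions}

\begin{expl}
A free involution on a mod~$2$ homology $n$-sphere has height $n$. Thus
every such involution is equivalent to the antipodal map. This includes
the covering involutions of all smooth fake projective spaces.
\end{expl}

\begin{expl}
An Enriques surface has fundamental group $\Z/2$. So $w$ spans its first
cohomology, and $w^2$ is the nonzero reduction of an integral torsion
class. Hence $w^4=0$, and then $w^3=0$ by duality. A K3 surface with an
Enriques involution is therefore equivalent to $S^2\times S^2$ with the
antipodal map on one factor.
\end{expl}

\begin{expl}
Let $V$ be a smooth projective real variety of dimension $d\geq1$ with
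$V(\mathbb C)$ connected. Complex conjugation on $V(\mathbb C)$ is
equivalent to a reflection of $S^{2d}$ if and only if $V$ has a real
point.
\end{expl}

\subsection{Groups of order divisible by four}

For larger groups there is an invariant modeled on the Picard group
modulo permutation modules, which is familiar in birational geometry;
see for instance~\cite{BP}.

\begin{prop}
Let $\Gamma$ be a finite group of order divisible by four, with a
faithful real representation $V$ of dimension $n\geq3$. There are
infinitely many pairwise inequivalent closed connected $n$-manifolds with
an effective $\Gamma$-action and a fixed point.
\end{prop}

\begin{proof}
Take $k+1$ copies of $S^V$, and join consecutive copies by connected sums
along free orbits. The resulting manifold $M_k$ has $H_1(M_k)\cong I^k$,
where $I$ is the augmentation ideal of $\F_2\Gamma$.

A blowup adds to $H_1$ a direct summand, the permutation module on the
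components of the center of codimension at least two. Restrict to a
subgroup $Q$ of order four. The indecomposable summands of permutation
modules over $\F_2Q$ have dimension $1$, $2$ or $4$. The restriction of
$I$ is the sum of a free module and the augmentation ideal of $\F_2Q$.
The latter has dimension $3$, and is indecomposable because its socle is
simple. By the Krull--Schmidt theorem its multiplicity in $H_1$ is an
invariant, and on $M_k$ this invariant equals $k$.
\end{proof}

\begin{rem}
Together with Theorem~\ref{thm_main}, this shows that $\Z/2$ is the only
nontrivial finite $2$-group with finitely many classes of effective
actions on closed connected manifolds in every dimension. We make no
claim about the remaining groups of order not divisible by four.
\end{rem}

\end{document}
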